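# Continuous Ordering and the Range of First-Order Transitions in the Mixed-Spin Model of Double Perovskite Sr₂FeMoO₆

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-field phase diagram of the mixed-spin (1/2, S) Ising model on the cubic lattice is studied without approximation, for every half-integer S ≥ 3/2. The case S = 5/2 describes Sr₂FeMoO₆. We prove that there is no first-order transition at any temperature $T>C_SJ_{Fe}$, where $C_S$ depends only on S. This holds for every crystal field, every nonzero Fe–Mo exchange and every ferromagnetic Mo–Mo exchange. In particular, the nearest-neighbour model orders continuously and has no tricritical point. The threshold is sharp up to a constant factor, since a first-order transition occurs at every $T<c_SJ_{Fe}$. We also determine the ground states and show that the low compensation temperatures found by mean-field calculation are absent from the model.

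## 1 Introduction

Ferrimagnets combine antiparallel sublattices with a net moment, which makes them useful in magnetic storage and spintronics. Among the double perovskites, Sr₂FeMoO₆ is notable for its room-temperature magnetoresistance [2]. Its Fe and Mo ions alternate on a cubic lattice and carry spins 5/2 and 1/2.

Khaireddine et al. [1] studied the corresponding Ising model by mean-field theory and Monte Carlo simulation. They obtained a second-order boundary of the paramagnetic phase, two first-order lines at low temperature, and compensation points. Exact solutions of mixed-spin models are available on special planar lattices [3]. On the cubic lattice the order of the transition is delicate: simulations indicate a tricritical point for spins (1/2, 1) [4].

Continuity in three dimensions has been proved for the Ising model [5], the $\varphi^4$ model [7] and part of the Blume–Capel phase diagram [8]. Raoufi [6] excluded energy jumps in Ising models at all temperatures. These proofs use representations by ferromagnetically coupled spins 1/2, that is, the Griffiths–Simon class. Recent work outside that class gives sharpness of the transition [9, 10], and equality of the free and wired states away from a countable set of temperatures [10]. It does not decide the order of the transition, and [9] notes the lack of a random-current method there. At strongly negative crystal field the Fe spin loses the Lee–Yang property, so it lies outside the class.

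In this paper we construct a substitute for random currents, using the fact that each Fe ion has only six Mo neighbours. We then prove that the energy and both magnetizations are continuous for $T>C_SJ_{Fe}$ (Theorem 1), and that first-order transitions occur for $T<c_SJ_{Fe}$ (Theorem 2). We know of no earlier proof of continuity for all crystal fields, even for the nearest-neighbour (1/2, 3/2) model.

## 2 Model and formalism

### 2.1 Lattice, Hamiltonian and states

The odd sites $a$ of $\mathbb Z^3$ carry Fe spins $S_a\in\{-S,\dots,S\}$. The even sites $b$ carry Mo spins $\sigma_b/2$, with $\sigma_b=\pm1$. The Hamiltonian of [1] in zero field is

$$H=-J_{Fe}\sum S_aS_{a'}-\frac{J_{Mo}}4\sum\sigma_b\sigma_{b'}-\frac{J_{Fe-Mo}}2\sum S_a\sigma_b-\Delta\sum S_a^2 .$$

Each site has 6 neighbours on the other sublattice and 12 on its own. We assume $J_{Fe},J_{Mo}\ge0$. By reversing the Mo spins if necessary, we replace $J_{Fe-Mo}$ by $J=|J_{Fe-Mo}|>0$. Put

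$$\beta=1/T,\quad s_a=2S_a,\quad K=\beta J/4,\quad L=\beta J_{Mo}/4,\quad \kappa=\beta J_{Fe}/4 .$$

Throughout, "κ small" means smaller than a constant depending only on S. We write $\sigma_A=\prod_{b\in A}\sigma_b$, and $N(X)$ for the Mo neighbours of a set $X$ of Fe sites. Thus $N(a)$ is an octahedron, and each Mo–Mo bond lies in two octahedra.

We use standard consequences of the Griffiths and FKG inequalities [11, 12]. Expectations of monomials increase with the volume to those of the free state $\langle\cdot\rangle^0$. With maximal boundary spins they decrease to those of the plus state $\langle\cdot\rangle^+$, which is mixing. Define $m_{Fe}=\langle S_a\rangle^+$ and $m_{Mo}=\frac12\langle\sigma_b\rangle^+$.

A monotone coupling of the plus and minus states gives, for odd local $f$ and small κ,

$$|\langle f\rangle^+|\le C\|f\|_\infty(m_{Fe}+m_{Mo}),\qquad m_{Fe}\le48S^2K\,m_{Mo}.\tag{1}$$

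Here $C$ depends on the size of the support of $f$. For the second bound, the mean of $s_a$ is $4S^2$-Lipschitz in its local field, so $m_{Fe}\le4S^2(6Km_{Mo}+12\kappa m_{Fe})$.

### 2.2 Moment inequalities

Summing over one Fe spin, without its Fe–Fe bonds, gives a weight proportional to

$$V(\sigma)=\sum_{A\subset N(a),\ |A|\text{ even}}w_{|A|/2}\,\sigma_A,\qquad w_j=\mathbb E\,y^j,\quad y=t^2,\quad t=\tanh Kr .$$

Here $r\in\{1,3,\dots,2S\}$ has probability proportional to $p_r\cosh^6Kr$, where $p_r=e^{\beta\Delta r^2/4}$. Primes denote independent copies.

**Lemma 1.** Let $0<K<\infty$, $\beta\Delta\in[-\infty,\infty]$ and $\nu=w_3/w_2$. Then:

- (a) $3w_1^2-w_2>\frac23(w_3-w_1w_2)\ge0$;
- (b) $3w_2^2>w_1w_3$;
- (c) if $w_3\ge5w_1w_2$, then $w_3-5w_1w_2<\frac35w_1w_2(1-6\nu)$.

*Proof.* For $\beta\Delta=\pm\infty$ the variable $y$ is constant and the claims are immediate. Assume that $\beta\Delta$ is finite.

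*Step 1.* Let $\log g_r$ be concave in $r^2$, and put $M_j=\sum g_rr^{2j}$. We claim

$$M_0M_2<3M_1^2,\qquad 5M_0M_3<28M_1M_2.\tag{2}$$

Choose weights $g_r^*\propto x^{(r^2-1)/8}$ on all positive odd integers, with $0<x<1$, having the same $M_1$ and $M_2$. The set where $g>g^*$ is an interval. Subtracting a secant or tangent shows that $\sum r^2(g_r-g_r^*)h(r^2)\le0$ for convex $h$. The choices $h(u)=1/u$ and $h(u)=u^2$ give $M_0\le M_0^*$ and $M_3\le M_3^*$. So it suffices to treat $g^*$.

The symmetric law with weights $g^*$ has characteristic function $\vartheta_2(z)/\vartheta_2(0)$, with nome $\sqrt x$. Up to an additive constant, $-(\log\vartheta_2)''(z)=\wp(z+\pi/2)$. At $\pi/2$ the classical values are $\wp=(\vartheta_3^4+\vartheta_4^4)/3$, $\wp''=2\vartheta_3^4\vartheta_4^4$ and $\wp''''=12\wp\wp''$ [13]. The cumulants therefore satisfy

$$k_4=-2\vartheta_3^4\vartheta_4^4,\qquad k_6=8\vartheta_3^4\vartheta_4^4(\vartheta_3^4+\vartheta_4^4).$$

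The sign of $k_4$ gives the first inequality in (2).

For the second, suppose first that $x\ge1/6$, and put $u=x/(1-x)\ge1/5$. Jacobi's formulas give

$$\vartheta_3^4\vartheta_4^4=\prod_{n\ge1}\Big(\frac{1-x^n}{1+x^n}\Big)^8\le e^{-16u},\qquad \vartheta_3^4+\vartheta_4^4=2+48\sum_{n\ge1}\frac{nx^n}{1+x^n}\le2+48u(1+u).$$

Normalize $M_0=1$. Then $k_2\ge(1+9x)/(1+x)>2$, so $M_1M_2>8$, and

$$M_3-5M_1M_2=k_6+10k_2k_4\le384u(1+u)e^{-16u}<4<\tfrac35M_1M_2 .$$

For $x\le1/6$, normalize $g_1^*=1$. Then $M_0\le1.2$ and $M_3\le200$, and the terms $r\ge7$ contribute at most $2x^6$ and $120000x^6$ respectively. Hence

$$\begin{aligned}28M_1M_2-5M_0M_3&\ge23-1130x+16767x^2-59930x^3+132430x^4-722000x^6\\&\ge22(1-25x+50x^2)^2+(1-15x)^2+x^2(592-4930x+55000x^2)>0 .\end{aligned}$$

*Step 2.* Put $\phi=|\log(t/t')|$ and $\phi_0=|\log(r/r')|$. The series $\operatorname{artanh}(t)/t=\sum y^n/(2n+1)$ has logarithmic derivative at least $1/3$ in $y$. Thus $\phi_0-\phi\ge|y-y'|/3$, and for increasing convex $h$,

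$$h(\phi)\le h(\phi_0)-\tfrac13h'(\phi)|y-y'|.\tag{3}$$

We apply this in the identities

$$\begin{aligned}w_2-3w_1^2&=\mathbb E\,yy'(\cosh2\phi-3),\\ w_1w_3-3w_2^2&=\mathbb E\,(yy')^2(\cosh2\phi-3),\\ w_3-\tfrac{28}5w_1w_2&=\mathbb E\,(yy')^{3/2}(\cosh3\phi-\tfrac{28}5\cosh\phi).\end{aligned}$$

With $\phi_0$ in place of $\phi$, the right sides are negative. This follows from (2), taking $g_r$ to be $p_r\cosh^6Kr$ times $y/r^2$, $y^2/r^2$ and $y^{3/2}/r^3$ respectively. These weights are log-concave in $r^2$, because $\cosh Kr$ and $\sinh(Kr)/r$ are so by their product formulas.

This proves (b). In the first identity, the last term of (3) contributes $-\frac23(w_3-w_1w_2)$, which proves (a). In the third it gives

$$w_3-\tfrac{28}5w_1w_2<-\big[w_4+(d-1)w_2^2-d\,w_1w_3\big],\qquad d=\tfrac{43}{15}.$$

Let $\lambda=w_3/(w_1w_2)\ge5$. The Cauchy–Schwarz inequality yields

$$(\operatorname{Var}y^2+dw_2^2)(\operatorname{Var}y+w_1^2)\ge(w_3-w_1w_2+\sqrt d\,w_1w_2)^2 .$$

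So the square bracket is at least

$$w_1w_3\Big[\frac{(\lambda-1+\sqrt d)^2}{\lambda}-d\Big]\ge w_1w_3\Big[\frac{(4+\sqrt d)^2}5-d\Big]>\frac{18}5w_1w_3 .$$

This proves (c). ∎

### 2.3 Two copies of an octahedron

Take two Mo configurations $\sigma,\sigma'$ on a finite set $U$, and put $\tau=\sigma\sigma'$. For a partition π of $U$, let $1_\pi$ indicate that τ is constant on each block. A set is *π-even* if it meets every block in an even number of sites.

A *term* is a function $\sigma_D1_\pi$ with $D$ π-even. We call $D$ its *source set*. The term is *wired* if π has one block, in which case we write $1_U$ for $1_\pi$. These partitions play the role of the tanglings of [7].

Let $\mathcal C$ be the cone of nonnegative combinations of terms. It is closed under products. Write $F\succeq G$ if $F-G\in\mathcal C$. The indicator that both configurations are constant on $U$ is

$$I_U=2^{1-|U|}\sum_{|D|\text{ even}}\sigma_D1_U .$$

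Call $F=\sum_D\sigma_Df_D(\tau)$ *admissible* if all $f_D\ge0$, and $F$ is invariant under reversing either copy and under exchanging the copies.

**Lemma 2.** If $F$ is admissible, then $F+4^{|U|}\|F\|_\infty I_U\in\mathcal C$. The expansion can be chosen so that every term has at most two blocks, and each wired coefficient is at least the sum of the non-wired coefficients with any one source set.

*Proof.* The symmetries give $f_D=0$ for odd $|D|$, and $f_D(-\tau)=f_D(\tau)=\tau_Df_D(\tau)$. Thus $f_D$ depends only on the partition π into level sets of τ, and vanishes unless $D$ is π-even. The indicator of a given two-block level partition is $1_\pi-1_U$. There are fewer than $2^{|U|-1}$ of these, and $f_D\le\|F\|_\infty$. The added function gives each wired term the coefficient $2^{|U|+1}\|F\|_\infty$. ∎

Define

$$B_a(s,\sigma)\propto p_{|s|}\exp\Big(Ks\sum_{b\in N(a)}\sigma_b+\frac L2\sum_{\text{bonds }e\subset N(a)}\sigma_e\Big),$$

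normalized so that $W_a=\sum_sB_a$ equals 1 at constant σ. This is its maximum. Put $\Phi_a=W_a(\sigma)W_a(\sigma')$ and $I_a=I_{N(a)}$.

Ginibre's substitution [11] shows that $\Phi_a$ is admissible. Put $u=s+s'$ and $v=s-s'$. For fixed τ, the exponent is a polynomial in $\sigma,u,v$ with nonnegative coefficients, and $\sum_{s,s'}p_{|s|}p_{|s'|}u^iv^j\ge0$. The same argument applies to a product of octahedra multiplied, before summation, by any power series with nonnegative coefficients in

$$s_as_{a'}+s'_as'_{a'}=\tfrac12(u_au_{a'}+v_av_{a'}).$$

Put $\zeta=\max(w_1,\nu/5)$.

**Lemma 3.** There is $\delta\in(0,1)$, depending only on S, such that $\Phi_a\succeq3\delta I_a$ whenever $30\zeta+12L\ge1-\delta$.

*Proof.* First let $0<K<\infty$. The coefficient of $\sigma_D$ in $V(\sigma)V(\sigma')$, for even $|D|$, is

$$f_D=\sum_{|A|\text{ even}}w_{|A|/2}w_{|A\triangle D|/2}\,\tau_A=\mathbb E\prod_{i\in D}(t+\chi t'\tau_i)\prod_{j\notin D}(1+\chi tt'\tau_j),$$

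where χ is a uniform sign. Put $[\pi]=\sum_{A\ \pi\text{-even}}\tau_A=2^{6-|\pi|}1_\pi$. To write $f_D=\sum c_\pi[\pi]$, we need the partitions for which $A$ is π-even to have total mass $w_{|A|/2}w_{|A\triangle D|/2}$, for every even $A$.

*Case $|D|=0$ or $2$.* Expand $1+\chi tt'\tau_j=1-tt'+2tt'\,1[\tau_j=\chi]$. For $D=\{1,2\}$, the contribution of $\tau_1\ne\tau_2$ is antisymmetric in $t,t'$ and vanishes. For $\tau_1=\tau_2$, the product over $D$ is $(t-t')^2+4tt'\,1[\tau_1=\chi]$. Averaging over χ gives nonnegative coefficients. The wired coefficients are positive, and so is the constant term $c_0$ for $D=\varnothing$.

*Case $D=\{1,2,3,4\}$.* Classify $A$ by $(|A\cap D|,|A\setminus D|)$, up to $A\mapsto A\triangle D$. Put

$$\alpha=\tfrac12(3w_1^2-w_2),\quad\gamma=\tfrac32(w_2-w_1^2),\quad\alpha'=\tfrac12(3w_2^2-w_1w_3),\quad\gamma'=\tfrac32(w_1w_3-w_2^2),$$

and $\theta=\max(\alpha'-\alpha,0)$. Average each partition below over the permutations of $D$ and of $\{5,6\}$. The entries are the probabilities that $A$ is π-even. In the first four rows, the mass may be divided freely between the two partitions.

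| Partitions | Mass | (0,0) | (2,0) | (0,2) | (2,2) | (1,1) |
|---|---|---|---|---|---|---|
| 1234/56 → 123456 | $\alpha'-\theta$ | 1 | 1 | 1 | 1 | 0 → 1 |
| 1234/5/6 → 12345/6 | $\alpha-\alpha'+\theta$ | 1 | 1 | 0 | 0 | 0 → 1/2 |
| 12/34/56 → 1256/34 | $\gamma'+\theta$ | 1 | 1/3 | 1 | 1/3 | 0 → 1/2 |
| 12/34/5/6 → 125/34/6 | $\gamma-\gamma'-2\theta$ | 1 | 1/3 | 0 | 0 | 0 → 1/4 |
| 125/346 | $\theta$ | 1 | 1/3 | 0 | 2/3 | 1/2 |
| Required total | | $w_2$ | $w_1^2$ | $w_1w_3$ | $w_2^2$ | $w_1w_2$ |

The first mass is $\min(\alpha,\alpha')$, which is positive by Lemma 1. The fourth is $\frac34\mathbb E(1-yy')(y-y')^2$ if $\theta=0$, and $\frac12(3w_1^2+w_2-3w_2^2-w_1w_3)$ otherwise. So all masses are nonnegative.

The first four totals hold identically. As mass is moved along the arrows, the last total increases from $\theta/2\le w_2^2/2<w_1w_2$ to

$$\tfrac18(3w_1^2+w_2+3w_2^2+w_1w_3)\ge\tfrac12(w_1^2+w_2^2)\ge w_1w_2 .$$

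Move mass row by row from the top until this total equals $w_1w_2$. The wired coefficient is then positive.

*Case $|D|=6$.* Spread the mass $\frac54(w_3-w_1w_2)$ uniformly over the 15 pairings, and give the wired partition the mass $\alpha_6=\frac14(5w_1w_2-w_3)$. This produces the required totals $w_3$ and $w_1w_2$. Only $\alpha_6$ can be negative.

*The Mo–Mo bonds.* We have $\Phi_a\propto V(\sigma)V(\sigma')\,O$, where $O=\prod_ee^{LY_e}$ and $Y_e=\sigma_e1[\tau_e=1]$. The identities

$$e^{LY}=1+Y\sinh L+Y^2(\cosh L-1),\qquad \big(1-Y\tanh\tfrac L2\big)e^{LY}=1+Y\tanh\tfrac L2$$

show that $O\in\mathcal C$ and $O\succeq\tanh(L/2)\,Y_eO$. Since $Y_e+Y_e^2=2I_e$, they also give $O\succeq cI_a$ with $c>0$ when $L>0$.

We claim that $30\zeta+12L\ge1$ implies $\Phi_a\succeq cI_a$ for some $c>0$. If $\alpha_6>0$, every wired coefficient above is positive, and the claim follows.

Suppose that $\alpha_6\le0$. Then $\zeta=\nu/5$, and Lemma 1 gives

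$$12L\ge1-6\nu>0,\qquad-\alpha_6<\tfrac3{20}w_1w_2(1-6\nu),\qquad\alpha>\tfrac43w_1w_2>\alpha' .$$

The first two rows therefore contribute $\min(w_1w_2,\frac{\alpha+\alpha'}2)\ge\frac23w_1w_2$ to the last column. For twelve sets $D$, the complement $\{5,6\}$ is a bond $e$. Multiplication by $1[\tau_5=\tau_6]$ fixes $[123456]$ and turns $[12345/6]$ into $\frac12[123456]$. These factors 1 and 1/2 are exactly the entries of the last column. Consequently

$$V(\sigma)V(\sigma')\,O\succeq c_0O+\big(\alpha_6+8w_1w_2\tanh\tfrac L2\big)\,\sigma_{N(a)}[123456]\,O\succeq c_0O,$$

because $8\tanh\frac{1-6\nu}{24}\ge\frac14(1-6\nu)$. This proves the claim.

*Uniformity.* Both $\Phi_a$ and ζ extend continuously to the compact set $(K,L,\beta\Delta)\in[0,\infty]^2\times[-\infty,\infty]$. The claim remains true there. Indeed, $\Phi_a=I_a$ if $K$ or $L$ is infinite, and $K=0$ forces $L\ge1/12$.

Since $\mathcal C$ is polyhedral, $F\mapsto\max\{c:F\succeq cI_a\}$ is piecewise linear and continuous on its domain. By Lemma 2, that domain contains all admissible functions. Compactness now gives a uniform positive lower bound on a neighbourhood of $\{30\zeta+12L\ge1\}$. ∎

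### 2.4 High temperatures

**Lemma 4.** If $30\zeta+12L<1-\delta$ and κ is small, the Gibbs state is unique.

*Proof.* Fix a Mo site $b$. Delete the Fe–Fe bonds at its six Fe neighbours, and call the resulting plus state $\langle\cdot\rangle'$. In finite volume its Mo weight is $F\prod_i(U_i+\sigma_bV_i)$, where $i$ runs over those six Fe sites and the twelve Mo bonds at $b$. The polynomials $F,U_i,V_i$ have nonnegative coefficients and do not involve $\sigma_b$. The numerator of $\langle\sigma_b\rangle'$ is therefore at most

$$\sum_i\sum_\sigma FV_i\prod_{j\ne i}(U_j+\sigma_bV_j).$$

We have $w_1\le\zeta$, $w_2\le3\zeta w_1$ and $w_3\le5\zeta w_2$. So for an Fe site $i$, the bound $V_i\le\zeta\sum_{b'\in N(i)\setminus b}\sigma_{b'}U_i$ holds coefficient by coefficient. For a bond $bb'$ we have $U_i=1$ and $V_i=\sigma_{b'}\tanh L$.

Thus $\langle\sigma_b\rangle'$ is bounded by a combination of nearby $\langle\sigma_{b'}\rangle'$ with total coefficient at most $30\zeta+12L$. The modified state has an even local density $1+O(\kappa)$ relative to $\langle\cdot\rangle^+$. Also, $K$ is bounded, because $\tanh^2K\le\zeta$. By (1),

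$$m_{Mo}\le(1-\delta+O(\kappa))\,m_{Mo}.$$

Both magnetizations vanish, and the FKG inequality gives uniqueness. ∎

### 2.5 A positive cluster representation

Assume now that $30\zeta+12L\ge1-\delta$. For a finite set Λ of Fe sites, put

$$\Omega(\sigma)=\sum_s\prod_{a\in\Lambda}B_a(s_a,\sigma)\prod_{aa'\subset\Lambda}e^{\kappa s_as_{a'}}.$$

A *cell* is a set of Fe sites connected by Fe–Fe bonds. In $\Omega(\sigma)\Omega(\sigma')$, write each Fe–Fe factor as $1+(e^{\kappa(s_as_{a'}+s'_as'_{a'})}-1)$ and expand. The result is a sum of $\prod_\Gamma\Phi_\Gamma$ over partitions of Λ into cells. Each $\Phi_\Gamma$ is admissible on $N(\Gamma)$, and for small κ,

$$\|\Phi_\Gamma\|_\infty\le2^{6|\Gamma|}(e^{8S^2\kappa}-1)^{|\Gamma|-1}.$$

For $|\Gamma|\ge2$ put $z_\Gamma=4^{|N(\Gamma)|}\|\Phi_\Gamma\|_\infty$. The number of cells containing a given site grows at most exponentially with their size. So for small κ,

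$$\sum_{\Gamma\ni a,\ |\Gamma|\ge2}z_\Gamma(256/\delta)^{|\Gamma|}\le1.\tag{4}$$

Put $\eta=\delta/32$. Let $\xi_\Gamma=\delta$ for single sites and $\xi_\Gamma=-z_\Gamma$ otherwise. Define $\Psi_\Gamma$ by

$$\frac{\Phi_\Gamma}{\prod_{a\in\Gamma}(1+\eta1_{N(a)})}=\Psi_\Gamma+\xi_\Gamma\prod_{a\in\Gamma}I_a .$$

The division preserves admissibility, and $\prod_{a\in\Gamma}I_a=I_{N(\Gamma)}$. Hence, for $|\Gamma|\ge2$, the function $\Psi_\Gamma$ has an expansion as in Lemma 2. Evaluating at constant spins shows that its coefficients sum to at most $2z_\Gamma$.

For a single site, $1_{N(a)}\Phi_a\preceq32I_a$, so Lemma 3 gives $\Psi_a\succeq\delta I_a$. We choose an expansion whose wired coefficients are at least $\delta/32$. All its coefficients sum to at most 1.

We obtain

$$\Omega(\sigma)\Omega(\sigma')=\prod_{a\in\Lambda}(1+\eta1_{N(a)})\sum_{X\subset\Lambda}\Xi(X)\prod_{a\in X}I_a\sum_{\text{cell partitions of }\Lambda\setminus X}\ \prod_\Gamma\Psi_\Gamma,\tag{5}$$

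where $\Xi(X)$ is the sum of $\prod\xi_\Gamma$ over cell partitions of $X$. The negative weights are absorbed in Ξ. Indeed, (4) and the induction familiar from the local lemma [14] give

$$\Xi(X)=\delta\,\Xi(X\setminus a)-\sum_{a\in\Gamma\subset X,\ |\Gamma|\ge2}z_\Gamma\,\Xi(X\setminus\Gamma)\ge\frac\delta2\,\Xi(X\setminus a)>0.\tag{6}$$

Expand every factor of (5) into terms. A *configuration* records $X$, the cells of $\Lambda\setminus X$ and all the chosen terms. Choosing $\eta1_{N(a)}$ is called *sprinkling* at $a$. The blocks of the terms link the Mo sites into *clusters*. The total source set, which is the symmetric difference of the individual source sets, is even on each cluster.

Take Λ to be the Fe sites of a cube of side $\ell$. Let ∂ be the sites of $N(\Lambda)$ within distance $\sqrt\ell$ of the complement of the cube. Fix $\sigma=1$ on ∂ and leave $\sigma'$ free. Denote the two measures by $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$.

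These measures converge to the Mo marginals of $\langle\cdot\rangle^+$ and $\langle\cdot\rangle^0$, uniformly at depth at least $2\sqrt\ell$. For the second measure this is Griffiths monotonicity. For the first, fix also $s=2S$ outside Λ, which produces a finite-volume plus state. In the layer ∂, the conditional law of an Fe spin varies by only $O(\kappa)$. By disagreement percolation [15], the effect of this change crosses the layer with probability $O(\ell^2e^{-c\sqrt\ell})$.

Weight each configuration by its coefficient in (5) times $2^{\#\text{clusters}}$. Let $e$ be empty or a pair of Mo sites outside ∂. Let $P_e$ be the resulting probability measure on configurations whose total source set outside ∂ is $e$, with normalization $Z_e$. Summing (5) over σ and τ gives the switching identities

$$\frac{Z_e}{Z_\varnothing}=\langle\sigma_e\rangle_1,\qquad P_e(A\text{ is even on every cluster})=\frac{\langle\sigma_{A\triangle e}\rangle_1\langle\sigma_A\rangle_2}{\langle\sigma_e\rangle_1}.\tag{7}$$

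More generally, give the clusters independent uniform signs τ. Then for $F\ge0$,

$$E_eF(\tau)=\frac{\langle\sigma_eF(\sigma\sigma')\rangle_{1\otimes2}}{\langle\sigma_e\rangle_1}\le\frac{\langle F(\sigma\sigma')\rangle_{1\otimes2}}{\langle\sigma_e\rangle_1}.\tag{8}$$

Large cells are rare. Move a cell Γ with $|\Gamma|\ge2$ into $X$, choosing terms of the $I_a$ with the same total source set. At most one cluster is lost. By (6), Γ therefore occurs with probability at most $4z_\Gamma(64/\delta)^{|\Gamma|}$. Then (4) gives

$$P_e(a\text{ lies in a cell of size}>R)\le4^{-R}.\tag{9}$$

### 2.6 Block averages

Let $Q$ be the set of Fe sites in a cube of even side $n$. Write $\bar\tau_Q=|Q|^{-1}\sum_{b\in N(Q)}\tau_b$, and define $\bar\sigma_Q$ likewise.

**Lemma 5.** Under $\langle\cdot\rangle^+\otimes\langle\cdot\rangle^0$, $|\bar\tau_Q|$ converges in probability to a constant ρ as $n\to\infty$.

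*Proof.* We first show that the free state is mixing on even Mo monomials. Let $f$ be such a monomial in a box $\Lambda_0$, and let $g$ be a distant translate of another.

Connect the support of $g$ by a tree of $k$ nearest-neighbour bonds outside $\Lambda_0$. With the $|s_a|$ fixed, the weight of the tree is proportional to a polynomial in the signs in which every even monomial has coefficient between $\varepsilon=\tanh^kK$ and 1. Its product with $1-\varepsilon g$ thus has nonnegative coefficients. Sum over the spins outside $\Lambda_0$ and apply Griffiths' inequality:

$$\langle f(1-\varepsilon g)\rangle^0\ge\langle f\rangle^0_{\Lambda_0}\langle1-\varepsilon g\rangle^0 .$$

Hence $0\le\operatorname{Cov}(f,g)\le(\langle f\rangle^0-\langle f\rangle^0_{\Lambda_0})/\varepsilon$, which is arbitrarily small.

The field τ is therefore mixing on even functions. By the mean ergodic theorem, $\bar\tau_Q$ converges in $L^2$. The modulus of the limit is even and translation invariant, so it is constant. ∎

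The usual proof of the infrared bound uses reflections through Fe–Mo bonds, which are not symmetries here. We adapt instead the spectral representation in diagonal directions used in [16].

**Lemma 6.** $\operatorname{Var}^+(\bar\sigma_Q)\to0$ as $n\to\infty$, uniformly in all parameters.

*Proof.* Let $G(b)=\operatorname{Cov}^+(\sigma_0,\sigma_b)$. Its spectral measure $\hat G$ is periodic on $\mathbb R^3$, with mass at most 1 per period. Let $v$ be one of $v_1=(1,1,0)$, $v_2=(1,0,1)$, $v_3=(0,1,1)$.

Reflection in a plane $b\cdot v\in\mathbb Z$ preserves the sublattices. Every bond crossing the plane is ferromagnetic and joins mirror images. So the plus state is reflection positive in these planes [17].

Extend $G$ by zero to the lattice generated by the Mo sites and $v/2$. This preserves reflection positivity and, up to normalization, $\hat G$. For ψ finitely supported in the plane $v^\perp$, put

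$$a_j=\sum_{b,b'}\overline{\psi(b)}\psi(b')\,G(b'-b+jv/2).$$

This sequence is even and bounded, and $(a_{i+j})_{i,j\ge0}$ is positive semidefinite. By Hamburger's theorem, $a_j=\int_{[-1,1]}\lambda^{|j|}d\mu(\lambda)$ with $\mu\ge0$.

The distribution of $k=p\cdot v/2$ under $|\hat\psi|^2\hat G$ thus consists of atoms at $0$ and π and a mixture of Poisson kernels $P_\lambda(k)=(1-\lambda^2)/(1-2\lambda\cos k+\lambda^2)$. These satisfy

$$\sin^2k\;P_\lambda(k)\le1-\lambda^2\le4P_\lambda(k+t).$$

Since ψ is arbitrary, for every Borel set $E$ and real $t$,

$$\int_E\sin^2(p\cdot v/2)\,d\hat G\le4\,\hat G(E+tv).\tag{10}$$

Take $E\subset\{|p|\le1/2\}$ and $t_1,t_2,t_3\in[1,2]$. Apply (10) successively along $v_1,v_2,v_3$. Since $v_i\cdot v_j=1$ for $i\ne j$, the angles in the last two steps lie in $[0.14,2.36]$. Hence

$$\int_E\sin^2(p\cdot v_1/2)\,d\hat G\le C\,\hat G\Big(E+\sum t_iv_i\Big).$$

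Integrate over the $t_i$, and permute the $v_i$. This gives $\int_E|p|^2d\hat G\le C|E|$ with an absolute constant. There is no atom at 0, by mixing. So $\hat G(|p|\le\varepsilon)\le C\varepsilon$. On the rest of the period, the Fourier transform of the block average tends uniformly to zero. ∎

## 3 Results and Discussions

### 3.1 Ground State

Up to a constant,

$$H=\sum_a\epsilon(|S_a|)+\frac{J_{Fe}}2\sum(S_a-S_{a'})^2+\frac{J_{Mo}}8\sum(\sigma_b-\sigma_{b'})^2+\frac J2\sum(|S_a|-S_a\sigma_b),\tag{11}$$

where $\epsilon(u)=-(\Delta+6J_{Fe})u^2-3Ju$. The last three sums are nonnegative and vanish in uniform aligned states. Moreover,

$$\epsilon(k+\tfrac12)-\epsilon(k-\tfrac12)=-2k(\Delta-\Delta_k),\qquad\Delta_k=-\frac{3J}{2k}-6J_{Fe},\quad1\le k\le S-\tfrac12 .$$

Away from these values the ground states are uniform, and the Fe moment steps from $k-\frac12$ to $k+\frac12$ at $\Delta_k$. For $S=5/2$, $J=3$ and $J_{Fe}=0.1$, the steps are at $-5.1$ and $-2.85$. They are close to the numerical values $-4.94$ and $-2.88$ of [1]. The corresponding formulas in Table 1 of [1] are too large in magnitude by a factor of two.

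### 3.2 Phase diagrams

**Theorem 1.** For every half-integer $S\ge3/2$ there is $C_S<\infty$ such that, throughout the region

$$J>0,\quad J_{Fe},J_{Mo}\ge0,\quad\Delta\in\mathbb R,\quad T>C_SJ_{Fe},$$

the following hold:

1. $\langle\cdot\rangle^0=\frac12(\langle\cdot\rangle^++\langle\cdot\rangle^-)$;
2. the free energy is continuously differentiable;
3. $m_{Fe}$ and $m_{Mo}$ are jointly continuous in all parameters.

*Proof.* Choose $C_S$ so that κ is small. For part 1, Lemma 4 lets us assume the setting of Section 2.5. As in [5, 6], we show that a difference between the two states would produce cuts in large clusters. We then exclude these cuts using Lemma 5. In Steps 1–3, constants may depend on the model parameters.

Tile the cube of side $\ell$ by cubes of even side $n\ge4$, and keep the tiles $Q$ at depth at least $2\sqrt\ell$.

*Step 1: few tiles branch.* Call $Q$ *branching* if, after all blocks contained in $N(Q)$ are deleted, at least three clusters meet both $N(Q)$ and ∂. Sprinkling all of $Q$ preserves this property, and changes the weight by a factor at least $(\eta/32)^{|Q|}$.

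Divide the tiles into eight classes, so that the sets $N(Q)$ are disjoint within each class. In one class, replace the internal blocks of each fully sprinkled branching tile by a single vertex joined to $N(Q)$. Removing any such vertex splits its cluster into at least three parts that meet ∂. The Burton–Keane counting lemma [18] bounds the number of such vertices by $|\partial|=O(\ell^{5/2})$. So the average over tiles of $P_\varnothing(Q\text{ is branching})$ tends to zero as $\ell\to\infty$.

*Step 2: few cuts have a small side.* Fix $\varepsilon>0$ and an integer $R$. A *thin cut* is a cell $\Gamma\subset Q$ with $|\Gamma|\le R$ and a wired term, such that:

- deleting its block leaves two distinct clusters that meet both $N(\Gamma)$ and ∂;
- one of them, the *small side*, has at most $\varepsilon|Q|$ sites in $N(Q)$.

Suppose that $Q$ is not branching and contains a thin cut. In each side of the cut, follow a path from ∂ until it first reaches $N(Q)$. This shows that the deletion in Step 1 leaves exactly two clusters $C_1,C_2$ meeting both $N(Q)$ and ∂, and that every thin cut has one of them in each side.

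A shortest path of blocks from $C_1$ to $C_2$ passes through every thin cut. Among the cuts whose small side contains $C_1$, take the last one on this path. Its small side contains $N(\Gamma)$ for all the earlier ones. The map $a\mapsto a+(1,0,0)$ is injective, so there are at most $\varepsilon|Q|$ earlier ones. The same holds for $C_2$. Thus at most $2R(\varepsilon|Q|+1)$ sites of $Q$ lie in thin cuts.

*Step 3: the two states agree.* Choose a pair $e=\{b,b'\}\subset N(a)$, in the same position relative to each $a\in Q$. Griffiths' inequality gives $\langle\sigma_e\rangle_1\ge\tanh^2K$. By (7),

$$P_e(b\nleftrightarrow b')\longrightarrow\omega:=1-\langle\sigma_e\rangle^0/\langle\sigma_e\rangle^+\qquad(\ell\to\infty).$$

On this event, parity forces the clusters of $b$ and of $b'$ to meet ∂. Also $a\notin X$. There are three cases.

(i) *Both clusters have more than $\varepsilon|Q|$ sites in $N(Q)$.* Their sign choices $(-,-)$, $(+,-)$ and $(+,+)$ give three values of $\bar\tau_Q$ spaced more than $2\varepsilon$ apart. At least one is farther than ε from $\{\pm\rho\}$. By (8), this case has probability at most

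$$C\,\big\langle1\big[\,\big||\bar\tau_Q|-\rho\big|>\varepsilon\big]\big\rangle_{1\otimes2}.$$

By Lemma 5, this tends to zero as $\ell\to\infty$ and then $n\to\infty$.

(ii) *The cell of $a$ has more than $R$ sites or is not contained in $Q$.* By (9), the probability averaged over $a\in Q$ is at most $4^{-R}+O(R/n)$.

(iii) *Neither (i) nor (ii) holds.* The cell Γ of $a$ carries a non-wired term with some source set $D$. Replace it by the wired term with source set $D\triangle e$. The result is a configuration of $P_\varnothing$. In it Γ is a thin cut, as one sees by following each of the two clusters from ∂ until it first reaches $N(\Gamma)$.

The replacement loses at most five clusters. By the coefficient bounds in Section 2.5, the preimages of a configuration have total weight at most $1024/\delta$ times its own. Since $Z_e/Z_\varnothing\ge\tanh^2K$, this case has probability at most $C\,P_\varnothing(a\text{ lies in a thin cut})$.

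Average over $a$ and $Q$, and let $\ell\to\infty$ and then $n\to\infty$. Steps 1 and 2 give

$$0\le\omega\le4^{-R}+CR\varepsilon .$$

Letting $\varepsilon\to0$ and then $R\to\infty$ yields $\omega=0$.

When $b\leftrightarrow b'$, a set $A$ is even on every cluster exactly when $A\triangle e$ is. So (7) gives

$$\langle\sigma_{A\triangle e}\rangle^+\langle\sigma_A\rangle^0=\langle\sigma_A\rangle^+\langle\sigma_{A\triangle e}\rangle^0 .$$

Even correlations are positive, and the pairs $e$ generate all even sets. Hence $\langle\sigma_A\rangle^+=\langle\sigma_A\rangle^0$ for every even $A$. The two Gibbs states in part 1 therefore have the same Mo marginal. For small κ, Dobrushin's criterion [12] shows that the conditional Gibbs law of the Fe spins given σ is unique. This proves part 1.

*Step 4: continuity.* The expectation of an even monomial is now both an increasing and a decreasing limit of continuous functions of the parameters. It is therefore continuous. The gradients of the finite-volume free energies, with free boundary conditions, converge locally boundedly to a continuous limit. Integration gives part 2.

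By Lemma 6,

$$4m_{Mo}^2=\lim_{n\to\infty}\langle\bar\sigma_Q^2\rangle^+,\qquad2m_{Fe}m_{Mo}=\lim_{n\to\infty}\langle S_a\bar\sigma_Q\rangle^+,$$

uniformly in the parameters. Both observables are even, so both limits are continuous. Thus $m_{Mo}$ is continuous, and so is $m_{Fe}$ wherever $m_{Mo}>0$. Where $m_{Mo}=0$, the continuity of $m_{Fe}$ follows from (1). ∎

**Corollary.** If $J_{Fe}<\max(J,J_{Mo})/(2C_S)$, then for every Δ the order–disorder transition is continuous and has no latent heat. There is no tricritical point. If $J_{Fe}=0$, there is no first-order transition at any positive temperature.

*Proof.* Condition on the $|S_a|$ and compare with a square-lattice Ising model of coupling $K$ or $L$. Its critical coupling is below $1/2$. So the system is ordered for $T\le\max(J,J_{Mo})/2$, and the whole order–disorder boundary lies in the region of Theorem 1. For $J_{Fe}=0$, that region contains all $T>0$. ∎

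The next result shows that the threshold has the correct order. It uses the method of Kotecký and Shlosman [19].

**Theorem 2.** There are $c_S,b_S>0$ such that, for all $J>0$, $J_{Mo}\ge0$ and $0<T<c_SJ_{Fe}$, the free energy is not differentiable in Δ at some point. If also $T<c_SJ$, there are at least $S-\frac12$ distinct such points, one within $b_ST$ of each $\Delta_k$.

*Proof.* On an even torus the model is reflection positive in the coordinate planes through sites. Call a unit cube *bad* if $|S_a|$ is not constant on its four Fe sites. At least three of its six Fe–Fe bonds then join unequal spins, and each bond belongs to two cubes. By (11), the excess energy is at least $3J_{Fe}/4$ per bad cube.

The chessboard estimate [17] therefore bounds the probability that $j$ given cubes are bad by

$$\big(\sqrt{4S+2}\;e^{-3\beta J_{Fe}/4}\big)^j .$$

Two Fe sites with different $|S_a|$ are separated by bad cubes. For small $c_S$, the Peierls bound gives $P(|S_a|\ne|S_{a'}|)\le1/(4S^2)$, uniformly in $a$, $a'$, Δ and the volume.

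Wherever the free energy $f$ per formula unit is differentiable in Δ, the spatial average of $S_a^2$ concentrates at $q=-\partial f/\partial\Delta$. So $q$ lies within $1/4$ of the set $\{\frac14,\frac94,\dots,S^2\}$. As Δ increases, $q$ increases from $1/4$ to $S^2$. It must therefore jump.

The mean excess energy per formula unit is at most $T$ times the entropy, and so at most $T\log(4S+2)$. If $\min_k|\Delta-\Delta_k|\ge b_ST$, each non-minimizing value of $|S_a|$ costs at least $2b_ST$. For large $b_S$, $q$ is then within $1/4$ of its ground-state value. For $T<c_SJ$ and small $c_S$, the intervals $|\Delta-\Delta_k|\le b_ST$ are disjoint, and each contains a jump. ∎

### 3.3 Temperature effects

For antiferromagnetic Fe–Mo exchange, the total magnetization is $M_T=(m_{Fe}-m_{Mo})/2$. Reference [1] reports zeros of $M_T$ at $T=0.06$ and $T=0.031$, for crystal fields between $-7.3$ and $-5.3$.

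**Proposition.** Let $S=5/2$, $J_{Fe-Mo}=-3$ and $J_{Fe}=J_{Mo}=0.1$. Then $M_T>0$ for all $\Delta\ge-7.3$ and $0<T\le0.1$.

*Proof.* Given the $|S_a|$, the signs form a ferromagnet whose nearest-neighbour couplings are at least $K=3\beta/4$. At most $j(12e)^j\le50^j$ contours of $j$ plaquettes surround a site. By Griffiths' inequality and the Peierls bound, each spin is negative with probability at most

$$\sum_{j\ge6}(50e^{-3\beta/2})^j<\varepsilon:=e^{25-9\beta}.$$

When all 18 neighbours of $a$ are positive, the weight of $S_a=3/2$ relative to $S_a=1/2$ is at least $e^{\beta(9.6+2\Delta)}\ge e^{-5\beta}$. The conditional probability that $S_a\ge3/2$ is then at least $e^{-5\beta}/4$. For $\beta\ge10$,

$$m_{Fe}-\tfrac12\ge\tfrac14(1-18\varepsilon)e^{-5\beta}-3\varepsilon>0,$$

while $m_{Mo}\le1/2$. ∎

## 4 Conclusion

In this work we have determined, up to a constant factor, the temperature range of first-order transitions in the zero-field mixed-spin (1/2, S) model on the cubic lattice, for every half-integer $S\ge3/2$. For $J_{Fe}>0$, the supremum $T^*$ of the temperatures at which such a transition occurs for some Δ satisfies

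$$c_SJ_{Fe}\le T^*\le C_SJ_{Fe},$$

uniformly in the other two exchange constants. For $J_{Fe}=0$ there is none. For Sr₂FeMoO₆ with sufficiently weak Fe–Fe exchange, this proves the continuous paramagnetic boundary and the two low-temperature jumps suggested in [1]. The compensation temperatures reported there do not belong to the lattice model.

The constant $C_S$ comes from a compactness argument and has not been evaluated. Theorem 1 therefore does not certify continuity at the particular ratio $J_{Fe}/J=1/30$ plotted in [1]. Continuity for arbitrary $J_{Fe}$, and the nature of the end points of the first-order lines, remain open.
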